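\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\cM{\mathcal M}
\def\GL{\mathrm{GL}}
\def\Alg{\mathrm{Alg}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sy}[1]{\langle #1\rangle}

\title{Denominators of Thom series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kazarian, the Thom series of a contact singularity has a rational generating function. Its denominator has up to $\mu^3/6$ linear factors, where $\mu$ is the dimension of the nilpotent algebra. We prove that $O(\mu^{3-1/21}\log^2\mu)$ factors suffice for every individual algebra, and that the cubic order cannot be lowered for families of algebras. If the function may be split into a sum of fractions, we determine the least number of factors per fraction exactly. This number is of order $\mu^2$ for the Morin singularity $A_\mu$, and is asymptotic to $\frac2{27}\mu^3$ in the worst case. Both minima are computed for all singularities~$\Phi_{m,r}$.
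\end{abstract}

\section{Introduction}

The Thom polynomial of a contact singularity $\eta$ expresses the class of the $\eta$-locus of a generic map $f:X\to Y$ through the classes $c_i=c_i(f^*TY-TX)$. It depends on the relative dimension $\ell=\dim Y-\dim X$. Feh\'er and Rim\'anyi~\cite{FR1,FR2} showed that the polynomials for all $\ell$ come from one \emph{Thom series}
\begin{equation}\label{series}
 \sum\psi_{i_1,\dots,i_\mu}\,c_{\ell+1+i_1}\cdots c_{\ell+1+i_\mu},
\end{equation}
where $\mu+1$ is the dimension of the local algebra.

B\'erczi and Szenes~\cite{BS} found a rational generating function for the coefficients $\psi$ in the case of the Morin singularity $A_\mu$. Its denominator is a product of about $\mu^3/12$ forms $t_k-t_i-t_j$. Another residue formula for $A_\mu$ is given in~\cite{Be}. Kazarian~\cite{K} extended the result of~\cite{BS} to all contact singularities, including those defined by families of algebras. His function depends on a filtration of the algebra, and he measures its complexity by the number of factors in the denominator. He ends his paper by asking how to recognize that two functions give the same series, and how small the number of factors can be made.

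In this paper we strengthen Kazarian's theorem by lowering the order of growth of the denominator for every individual algebra (Theorem~\ref{main}). We answer the first question for functions with denominators of the kind used in~\cite{BS,K}. We answer the second one exactly in the version where sums of fractions are allowed (Theorem~\ref{equiv}). This also yields lower bounds for a single fraction with arbitrary linear factors: a quadratic one for $A_\mu$ and a cubic one for suitable families (Theorem~\ref{growth}). For a single fraction we find the exact minimum only in special cases, and the true order of growth for $A_\mu$ remains open.

Our basic invariant is the symmetrization of a generating function. It already occurs in the discussion of generating functions in~\cite{FR2}, where it is related to the Hilbert scheme at the square of the maximal ideal. The new geometric step uses associativity to arrange the variables in $O(\log\mu)$ groups, within which they may be permuted freely. We use this freedom to fit many different denominators into one.

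Section~\ref{notions} recalls the definitions and Kazarian's formula, and Section~\ref{results} states the results. Equivalence is studied in Section~\ref{secequiv}. Section~\ref{geometry} contains the geometric arguments, and Section~\ref{common} constructs the common denominator. Examples are collected in Section~\ref{examples}, and open questions in Section~\ref{open}.

\section{The notion of generating function}\label{notions}

\subsection{Expansions and equivalence}

A \emph{fraction} is a polynomial in $t_1,\dots,t_\mu$ divided by a product of nonzero linear forms. These forms are its \emph{factors}, and they are counted with multiplicity. The forms $t_k-t_i-t_j$ with $i\le j<k$ are called \emph{standard}. A fraction is standard if all its factors are.

The \emph{leading variable} of a form $\lambda$ is the variable of largest index occurring in it. Expand each $1/\lambda$ in negative powers of its leading variable. This gives the expansion $\widehat G=\sum\psi_{i_1,\dots,i_\mu}t_1^{i_1}\cdots t_\mu^{i_\mu}$ of a fraction $G$ in the domain $t_1\ll\dots\ll t_\mu$. Two fractions are \emph{equivalent} if they give the same polynomials~\eqref{series} for all $\ell$, where $c_0=1$ and $c_i=0$ for $i<0$. This means that the series $\sum_\sigma\sigma\widehat G$, summed over all permutations of the variables, is the same for both. A \emph{generating function} of $\eta$ is a fraction that gives the Thom polynomials of~$\eta$.

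Denote by $\sy G=\sum_\sigma\sigma G$ the symmetrization of $G$ as a rational function. We shall use two remarks constantly.
\begin{itemize}
\item[(E1)] Equivalent fractions have equal symmetrizations. To see this, multiply $\sum\sigma\widehat G$ by a symmetric polynomial divisible by both denominators.
\item[(E2)] Suppose that $\sigma$ takes the leading variable of each factor $\lambda$ of $G$ to the leading variable of $\sigma\lambda$. Then $\widehat{\sigma G}=\sigma\widehat G$, so $\sigma G$ is equivalent to~$G$.
\end{itemize}

\subsection{Kazarian's formula}

Let $N=\C^\mu$, and let $V=\mathrm{Hom}(\mathrm{Sym}^2N,N)$ be the space of commutative multiplications on $N$. Its coordinates $q_{ij}^k$, $i\le j$, have weights $t_k-t_i-t_j$ with respect to the diagonal torus $T\subset\GL(N)$. We write $e(A)$ for the product of the weights of a $T$-module~$A$.

A contact singularity $\eta$ is given by a nilpotent associative algebra of dimension $\mu$, or by an irreducible family of such algebras. Passing to a dense subfamily, we assume that the numbers $d_k=\dim N^k/N^{k+1}$ are constant. Let $Z\subset V$ be the closure of the set of multiplications of type $\eta$. It is irreducible and $\GL(N)$-invariant.

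For $d_1+\dots+d_{k-1}<i\le d_1+\dots+d_k$ put $h(i)=k$ and $a_i=d_1+\dots+d_k-i$. Let $\Alg\subset V$ be the subspace with the coordinates $q_{ij}^k$ for which $h(i)+h(j)\le h(k)$. Let $Z'\subset\Alg$ be the closure of the set of its points of type $\eta$, and let $P_\eta$ be the multidegree of $Z'$ in $\Alg$. The main theorem of~\cite{K}, applied to the filtration by powers, says that
\begin{equation}\label{kaz}
 G_\eta=\frac{P_\eta\,\prod_it_i^{a_i}\prod_{i<j}(t_j-t_i)}{e(\Alg)}
\end{equation}
is a generating function of $\eta$. It is a standard fraction with at most $\binom{\mu+1}3$ factors.

\section{Main theorem}\label{results}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Every contact singularity given by a single nilpotent algebra of dimension $\mu\ge2$ has a generating function $P/D$, where $P$ is a polynomial and $D$ is a product of at most
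$$C\,\mu^{3-1/21}\log^2\mu$$
linear forms $t_k-t_i-t_j$ and $t_j-t_i$.
\end{theorem}

We now turn to the optimal number of factors. For a fraction $G$, let $\kappa(G)$ be the least number of factors of a fraction equivalent to $G$. Let $\kappa^+(G)$ be the least $k$ such that $G$ is equivalent to a sum of fractions with at most $k$ factors each. Arbitrary linear forms are allowed in both definitions, and $\kappa^+\le\kappa$.

The order $\ord_w$ of a rational function at $w\in\C^\mu$ is the multiplicity of its numerator at $w$ minus that of its denominator. Define the \emph{polar order}
$$p(G)=\max_{w\in\C^\mu}\bigl(-\ord_w\sy G\bigr),$$
with $p(G)=0$ if $\sy G=0$. For $G=G_\eta$ we write $\kappa(\eta)$, $\kappa^+(\eta)$ and $p(\eta)$.

\begin{theorem}\label{equiv}
{\rm(a)} Two standard fractions are equivalent if and only if their symmetrizations coincide.

{\rm(b)} For every standard fraction, $\kappa^+(G)=p(G)$. The minimum is attained on a sum of standard fractions.
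\end{theorem}

\begin{theorem}\label{growth}
{\rm(a)} We have $p(\eta)\le\dim Z$. In particular, $p(\eta)\le\mu^2$ for a single algebra. If $Z$ consists of finitely many orbits, then $p(\eta)\le\mu-1$.

{\rm(b)} For the Morin singularity,
$\frac14\mu^2-O(\mu^{3/2})\le p(A_\mu)\le\binom\mu2$.

{\rm(c)} The maximum of $p(\eta)$ over all families of algebras of dimension $\mu$ is $\frac2{27}\mu^3+O(\mu^{8/3})$.
\end{theorem}

By (c) and~\eqref{kaz}, the maximum of $\kappa(\eta)$ is of order $\mu^3$. So Theorem~\ref{main} cannot hold for all families. We prove it for every family with $p(\eta)\le\mu^2$.

\section{Equivalence of fractions}\label{secequiv}

\begin{proof}[Proof of Theorem~\ref{equiv}(a)]
In view of (E1), we must show that a standard fraction $G$ with $\sy G=0$ is equivalent to zero. It suffices to show that $(t_1\cdots t_\mu)^{-1}$ has zero coefficient in $\phi\,\widehat G/(t_1\cdots t_\mu)^n$ for every symmetric polynomial $\phi$ and every $n\ge1$. We absorb $\phi$ into~$G$.

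For $0<a<1$ and $\varepsilon>0$, put
$$\omega=G\,\prod_{k=1}^\mu\frac{e^{-\varepsilon t_k}\,dt_k}{(t_k-2a)^n},\qquad
\Omega=\{t\in\C:\ \mathrm{Re}\,t\ge a+|\mathrm{Im}\,t|\}.$$
The wedge $\Omega$ is convex. The set $\Omega+\Omega=\Omega+a$ contains $2a$ and lies at a positive distance from $\partial\Omega$. Hence the integral of $\omega$ over $(\partial\Omega)^\mu$ converges absolutely. It is zero, because all variables run over the same contour and $\sy G=0$.

We claim that this integral equals the integral over the torus $|t_k|=3^k$. We use induction on $\mu$, and allow the numerator of $G$ to be any entire function $H$ all of whose derivatives, including $H$ itself, have at most polynomial growth on $\Omega^\mu$.

Let $z_1,\dots,z_g$ be the poles in $t_\mu$, listed with multiplicity. Each is $2a$ or $t_i+t_j$ with $i,j<\mu$. In both integrals the contour of $t_\mu$ encloses all of them. So in both cases integration in $t_\mu$ gives $2\pi\sqrt{-1}$ times the divided difference of $He^{-\varepsilon t_\mu}$ at these points. By the Hermite--Genocchi formula, this divided difference is the integral of
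$$\partial_{t_\mu}^{\,g-1}\bigl(He^{-\varepsilon t_\mu}\bigr)\big|_{t_\mu=\theta_1z_1+\dots+\theta_gz_g}$$
over the simplex $\theta_j\ge0$, $\sum\theta_j=1$. It is an entire function of $t_1,\dots,t_{\mu-1}$, and by the convexity of $\Omega$ it satisfies the same growth condition. This proves the claim.

As $a,\varepsilon\to0$, the integral over the torus tends to a nonzero constant times the coefficient in question.
\end{proof}

The next lemma is a variant of the partial fraction decomposition along a hyperplane arrangement, cf.~\cite{BV}.

\begin{lemma}\label{reduce}
Let $S=\sum P_\alpha/D_\alpha$ be a finite sum of fractions with real factors. Suppose that $\ord_wS\ge-p$ for all $w$, where $p\ge0$. Then $S$ is a sum of fractions each of which has at most $p$ factors and a denominator dividing one of the~$D_\alpha$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ be the common zero set of the factors of $D_\alpha$, and let $\pi_\alpha$ be the orthogonal projection onto it. The polynomial $P_\alpha-P_\alpha\circ\pi_\alpha$ lies in the ideal generated by these factors. Cancelling and repeating, we may assume that $P_\alpha=P_\alpha\circ\pi_\alpha$ for all~$\alpha$.

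Suppose that $k=\max\deg D_\alpha$ exceeds $p$. Choose $L$ maximal by inclusion among the $L_\alpha$ with $\deg D_\alpha=k$. For general $w\in L$, the component of degree $-k$ in $v$ of $S(w+v)$ is
$$\sum_{\deg D_\alpha=k,\ L_\alpha=L}\frac{P_\alpha(w)}{D_\alpha(v)}.$$
It vanishes by assumption for general $w\in L$, and hence for all $w\in L$. Take for $w$ the projection of $v$ onto $L$. We see that the corresponding fractions $P_\alpha/D_\alpha$ add up to zero. Delete them and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}(b)]
A fraction with $k$ factors has order at least $-k$ everywhere, so (E1) gives $\kappa^+\ge p$. Conversely, apply Lemma~\ref{reduce} to $\sy G=\sum\sigma G$. We get $\sy G=\sum\sigma_\alpha G_\alpha$, where the $\sigma_\alpha$ are permutations and the $G_\alpha$ are standard fractions with at most $p(G)$ factors. The sum $\frac1{\mu!}\sum G_\alpha$ has symmetrization $\sy G$. By part~(a), it is equivalent to~$G$.
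\end{proof}

\section{The variety of algebra structures}\label{geometry}

\subsection{The symmetrized generating function}

\begin{proposition}\label{sym}
If $[Z]$ denotes the multidegree of $Z$ in $V$, then
$$\sy{G_\eta}=\prod_{i\ne j}(t_i-t_j)\cdot\frac{[Z]}{e(V)}.$$
\end{proposition}

\begin{proof}
Let $\Pi\subset\GL(N)$ be the stabilizer of the flag $N_k=\mathrm{span}(e_i:h(i)\ge k)$. For a point of type $\eta$ in $\Alg$ we have $N^k\subset N_k$, and equality holds by dimension. Therefore the proper map $\GL(N)\times_\Pi Z'\to Z$ is birational. Localization on $\GL(N)/\Pi$ gives
$$\frac{[Z]}{e(V)}=\sum_\sigma\sigma\,\frac{P_\eta}{e(\Alg)\prod_{h(i)<h(j)}(t_i-t_j)},$$
where $\sigma$ runs over permutations modulo those preserving $h$. It remains to note that the symmetrization of $t_1^{d-1}t_2^{d-2}\cdots t_{d-1}\prod_{i<j\le d}(t_j-t_i)$ in $d$ variables is $\prod_{i\ne j}(t_i-t_j)$.
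\end{proof}

For a closed $T$-invariant set $Y\subset V$, let $\cM(Y)$ be the $\Q[t]$-module of fractions $\xi/e(V)$, where $\xi$ runs over the image of the equivariant Chow group $A^T_*(Y)_\Q$ in $A_T^*(V)_\Q=\Q[t]$; see~\cite{EG}. Thus $\cM(\{0\})=\Q[t]$ and $\cM(Y_1\cup Y_2)=\cM(Y_1)+\cM(Y_2)$.

\begin{lemma}\label{module}
{\rm(a)} If $A'\subset A$ are coordinate subspaces of $V$ and $Y\subset A$, then $\cM(Y)\subset e(A/A')^{-1}\cM(Y\cap A')$.

{\rm(b)} Every element of $\cM(Y)$ is a sum of fractions with at most $\dim Y$ factors.

{\rm(c)} Let $W$ be an interval of indices, $\Delta_W$ the Vandermonde product of its variables, and $B\subset\GL(\C^W)$ the Borel subgroup preserving the standard decreasing flag. Suppose that $Y\subset\bigcup_\nu\GL(\C^W)\,Y_\nu$ for finitely many closed sets $Y_\nu$ invariant under $T$ and $B$. Then
$$\cM(Y)\subset\Delta_W^{-1}\sum_{\nu,\tau}\tau\cM(Y_\nu),$$
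where $\tau$ runs over the permutations of~$W$.
\end{lemma}

\begin{proof}
The refined intersection with $A'$ represents the product of a class on $Y$ with $e(A/A')$ by a class on $Y\cap A'$. This is (a). For (b), use induction on $\dim Y$, and apply (a) to each component of $Y$ and a coordinate hyperplane not containing it.

For (c), the disjoint union of the varieties $\GL(\C^W)\times_BY_\nu$ maps properly onto a set containing $Y$. A proper surjection is surjective on rational Chow groups. Compute the push-forward by localization on $\GL(\C^W)/B$. The fixed flag $\tau$ contributes a class supported on $\tau Y_\nu$, divided by $\pm\Delta_W$.
\end{proof}

\subsection{Polar orders}

For $w\in\C^\mu$, let $V^w\subset V$ be the coordinate subspace whose weights vanish at $w$. Put $Z^w=Z\cap V^w$, and let $\delta(w)$ be the number of ordered pairs $i\ne j$ with $w_i=w_j$.

\begin{proposition}\label{order}
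We have $-\ord_w\sy{G_\eta}\le\dim Z^w-\delta(w)$. Equality holds if $w\in[1,2]^\mu$.
\end{proposition}

\begin{proof}
The inequality follows from Proposition~\ref{sym} and Lemma~\ref{module}(a),(b), since $e(V/V^w)$ does not vanish at~$w$.

A Gr\"obner degeneration of $Z$ is supported on a union of coordinate subspaces $A$ of dimension $\dim Z$, and $[Z]/e(V)=\sum m_A/e(A)$ with all $m_A>0$; see~\cite[Ch.~8]{MS}. This union contains the degeneration of $Z^w$. So some $A$ satisfies $\dim(A\cap V^w)\ge\dim Z^w$.

Let $w\in[1,2]^\mu$, and let $v$ be a general real vector close to $(1,\dots,1)$. All weights of $V$ are negative at $w+\varepsilon v$ for $\varepsilon>0$. The terms $m_A/e(A)$ therefore have the same sign there. Their sum grows at least as fast as $\varepsilon^{-\dim Z^w}$ when $\varepsilon\to0$, which gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
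(a) The bound $p(\eta)\le\dim Z$ follows from Proposition~\ref{order}, and an orbit of $\GL(N)$ has dimension at most $\mu^2$.

Suppose that $Z$ has finitely many orbits. The space $V^w$ is the fixed locus of the torus $T_w$ generated by $\exp(\C w)$. The centralizer of this torus has dimension $\mu+\delta(w)$. For an orbit $O$, the fixed locus $O\cap V^w$ is smooth, and its tangent space at $q$ is $(\mathfrak{gl}(N)q)^{T_w}=\mathfrak{gl}(N)^{T_w}q$. So it is a finite union of orbits of the centralizer. The stabilizers have positive dimension. For $w\ne0$ they contain $T_w$. For $w=0$, note that every linear map $N/N^2\to\mathrm{Ann}\,N$ defines a derivation. Hence $\dim Z^w\le\mu+\delta(w)-1$.

\smallskip
(b) For $A_\mu=x\C[x]/(x^{\mu+1})$, the variety $Z'$ is the closure of a Borel orbit with $\mu$-dimensional stabilizer. So $\dim Z'=\binom\mu2$. Since $G_\eta\in\cM(Z')$, the upper bound follows from Lemma~\ref{module}(b).

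For the lower bound put $a=\lceil\sqrt\mu\,\rceil$. Let $U\subset N$ be spanned by the $x^i$ such that $i\le a$ or $a$ divides $i$. Then $d=\dim U=O(\sqrt\mu)$, and the multiplication $\mathrm{Sym}^2U\to N/U$ is surjective. Put $g=\lfloor(\mu-d)/2\rfloor$. Let $w$ have $d$ coordinates equal to $1$ and $g$ equal to $2$, the others being distinct numbers in $(1,2)$. Then $V^w=\mathrm{Hom}(\mathrm{Sym}^2\C^d,\C^g)$.

The projection $V\to V^w$ is the limit of the action of $\exp(uw)$ as $u\to+\infty$, so it maps $Z$ into $Z^w$. Fix a basis of $U$, indexed by the $i$ with $w_i=1$, and extend it to a basis of $N$ in all possible ways. The coordinates with $w_k=2$ then run over all surjections $N/U\to\C^g$. Different surjections give different points of $Z^w$. Hence
$$p(A_\mu)\ge g(\mu-d)-g(g-1)-d(d-1)=\tfrac14\mu^2-O(\mu^{3/2}).$$

(c) Poonen~\cite{P1} proved that the scheme of commutative unital algebras of rank $n$ with a chosen basis has dimension $\frac2{27}n^3+O(n^{8/3})$. Adjoining a unit embeds $Z$ in this scheme for $n=\mu+1$, so (a) gives the upper bound.

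For the lower bound take $d=\lceil2\mu/3\rceil$ and $g=\mu-d$. Let $\eta$ be the family of all algebras with $N^3=0$ and $\dim N^2=g$. For $w$ consisting of $d$ ones and $g$ twos we have $Z^w=V^w$. Therefore
\[p(\eta)\ge g\tbinom{d+1}2-d(d-1)-g(g-1)=\tfrac2{27}\mu^3-O(\mu^2).\qedhere\]
\end{proof}

\subsection{A consequence of associativity}

The denominator of~\eqref{kaz} may allow no permutation of the variables in the sense of (E2). This is the case for $A_\mu$. The next proposition removes this rigidity. Put $R=\lfloor\log_2\mu\rfloor+1$.

\begin{proposition}\label{layers}
For every $\eta$ there are a partition of $\{1,\dots,\mu\}$ into at most $R$ intervals, called \emph{blocks}, and a generating function which is a sum of fractions of the following kind.

Each fraction has at most $p(\eta)$ factors, all standard and distinct. Moreover, every block $W$ can be cut into an initial segment $W'$ and a final segment $W''$, depending on the fraction, so that each factor $t_k-t_i-t_j$, $i\le j$, is of one of two types:
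\begin{itemize}
\item \emph{outer}: $k$ lies in a later block than $j$;
\item \emph{inner}: $j\in W'$ and $k\in W''$ for some block $W$, and $i$ lies in an earlier block.
\end{itemize}
\end{proposition}

\begin{proof}
Take consecutive blocks $W_0,\dots,W_{R-1}$, possibly empty, of lengths $\dim N^{2^b}/N^{2^{b+1}}$. They cover all indices, since $N^{2^R}=0$. Let $A_b\subset V$ be the subspace with the coordinates $q_{ij}^k$ such that $j$ and $k$ lie in the same block $W_{b'}$, $b'\ge b$, and $i$ lies in an earlier block. Let $A$ be the sum of $A_1$ and of the coordinate lines with outer weights. The ideals $N^{2^b}$ show that every algebra of type $\eta$ is conjugate to a point of $A$. As $A$ is Borel-invariant, $\GL(N)(Z\cap A)$ is closed, and so equals $Z$. Lemma~\ref{module}(c),(a) gives
\begin{equation}\label{first}
\cM(Z)\subset\Delta^{-1}\sum_\sigma\sigma\Bigl(e(A/A_1)^{-1}\cM(Z\cap A_1)\Bigr),
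\end{equation}
where $\Delta$ is the Vandermonde product of all the variables.

Consider a point of $Z\cap A_b$, and let $U\subset N$ be the span of the blocks preceding $W_b$. Then $U\cdot U=0$, and $U$ maps $\C^{W_b}$ to itself. By associativity, $U$ annihilates $U\cdot\C^{W_b}$. Change the basis of $\C^{W_b}$ so that this subspace is spanned by a final segment $W_b''$. Our point then lies in the subspace $A_{b,\nu}$ spanned by $A_{b+1}$ and the coordinate lines whose weights are inner for the resulting cut $\nu$ of $W_b$.

The space $A_{b,\nu}$ is invariant under the Borel subgroup of $\GL(\C^{W_b})$, and $Z\cap A_{b+1}$ is invariant under the whole group. Hence, by the same lemma,
\begin{equation}\label{second}
\cM(Z\cap A_b)\subset\Delta_{W_b}^{-1}\sum_{\nu,\tau}\tau\bigl(e(A_{b,\nu}/A_{b+1})\bigr)^{-1}\cM(Z\cap A_{b+1}).
\end{equation}

Combine~\eqref{first} with~\eqref{second} for $b=1,\dots,R-1$, and note that $A_R=0$. The product $e(A/A_1)$ is symmetric in each block, and $e(A_{b,\nu}/A_{b+1})$ is symmetric in each block other than $W_b$. The product $\Delta\prod_b\Delta_{W_b}$ cancels against the factor $\pm\Delta^2$ in Proposition~\ref{sym}. Thus $\sy{G_\eta}$ is a sum of permutations of fractions whose factors are distinct and outer or inner. By Lemma~\ref{reduce}, we may keep at most $p(\eta)$ factors in each. We conclude as in the proof of Theorem~\ref{equiv}(b).
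\end{proof}

\section{The construction of the common denominator}\label{common}

We now prove Theorem~\ref{main}. By Theorem~\ref{growth}(a) we have $p(\eta)\le\mu^2$, and by~\eqref{kaz} we may assume that $\mu$ is large. We shall define a product $D$ and show that each fraction of Proposition~\ref{layers} is equivalent to a sum of fractions with denominators dividing~$D$.

\subsection{Definition of the denominator}

Let $Q$ be the power of two with $\mu^{1/21}\le Q<2\mu^{1/21}$, and put
$$s=Q^5,\qquad n=\lceil2\sqrt{s\mu}\,\rceil,\qquad M=4sQ^2.$$
We refer to the indices as \emph{positions}, so that a permutation moves the variables to new positions. A \emph{dyadic interval} is an interval $\{al+1,\dots,(a+1)l\}$ of positions, where $a$ is an integer and $l\ge s$ is a power of two.

A dyadic interval of length $s$ is \emph{interior} if its distance from all endpoints of blocks exceeds $\mu/Q$. The positions not covered by interior intervals form the \emph{margin}. A position is \emph{free} if it lies in the margin, or if it is among the first $l/Q$ or the last $l/Q$ positions of some dyadic interval of length $l$. There are $O(R\mu/Q)$ free positions.

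Put $D=D_1D_2D_3$, where
\begin{itemize}
\item $D_1$ is the product of the standard forms $t_k-t_i-t_j$ such that one of $i,j,k$ is free, or $k-i-j\equiv0,\pm1\pmod Q$;
\item $D_2$ is the product of the $M$th powers of the standard forms having an index within distance $n$ of an endpoint of a block;
\item $D_3$ is the product, over all dyadic intervals $I$, of $\Delta_I^{M_l}$, where $l=|I|$ and $M_l=\lceil200R^2Q^4\mu^2/l^2\rceil$.
\end{itemize}
Their degrees are $O(R\mu^3/Q)$, $O(Rn\mu^2M)=O(R\mu^{5/2}Q^{19/2})$ and $O(\sum_l\mu lM_l)=O(R^2Q^4\mu^3/s)$. Each is $O(R^2\mu^3/Q)$, as required.

Besides (E2), we use one operation on fractions. Suppose that a nonzero form $\lambda_0$ lies in the span of a set $\beta$ of factors, say $\lambda_0=\sum_{\lambda\in\beta}b_\lambda\lambda$. Multiply the fraction by $1=\sum b_\lambda\lambda/\lambda_0$. It becomes a sum of fractions, in each of which one element of $\beta$ has been replaced by $\lambda_0$. We call this an \emph{exchange for $\lambda_0$}. The new factor is \emph{set aside}, so $\beta$ loses one element. After each exchange we treat the resulting terms separately.

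Fix a fraction as in Proposition~\ref{layers}. We transform it in three steps.

\subsection{Aligning the cuts}

By (E2), we may permute the variables within any segment $W'$ or $W''$. Consider a block in which both segments have length at least $\mu/Q$. By averaging, there are $n$-element sets of variables $X'$ in $W'$ and $X''$ in $W''$ such that at most $\mu^2n^2/(\mu/Q)^2=n^2Q^2$ inner factors of this block involve both $X'$ and $X''$. Let $\gamma$ be the set of these factors.

While $\gamma$ is not empty, remove a form $\lambda_0$ from it and set it aside. Then exchange elements of $\gamma$ for $\lambda_0$ until either $M$ copies of $\lambda_0$ have been set aside, or $\lambda_0$ is not in the span of $\gamma$. Each such round removes $M$ elements from $\gamma$ or lowers its rank. Hence the number of distinct forms set aside is at most
$$\mu+n^2Q^2/M\le n^2/(2s).$$

Let $Y'\subset X'$ consist of the $s$ variables that occur in the fewest of these forms. Together they occur in at most $n/2$ of them. As $n/2\ge s$, there is an $s$-element set $Y''\subset X''$ such that no inner factor of this block involves both $Y'$ and~$Y''$.

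Move $X'\setminus Y'$ to the beginning of $W'$ and $Y'$ to its end. Move $Y''$ to the beginning of $W''$ and $X''\setminus Y''$ to its end. Every form set aside now has a variable within distance $n$ of an endpoint of the block. After all such blocks have been treated, the product of the forms set aside divides $D_2$. This will remain true, since $n\le\mu/Q$ and the variables in the margin will not be moved again. The other factors are called \emph{active}.

Now partition the complement of the margin into dyadic intervals, called \emph{cells}. If an interior interval contains the last position of some $W'$, make it a cell. Both segments of that block are then of length at least $\mu/Q$, and this cell is occupied by variables of $Y'\cup Y''$. The remaining interior intervals of a block fill an interval in $W'$ and an interval in $W''$. Each of these two is a disjoint union of at most $2R$ dyadic intervals, which we take as cells.

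There are at most $5R^2$ cells. No factor has its leading variable and another of its variables in the same cell. So the variables of each cell may be permuted freely.

\subsection{Separating the variables of a cell}

Call two variables \emph{twins} if their difference lies in the span of the active factors. This is an equivalence relation, and it becomes finer when active factors are removed. We shall make twins rare within each cell.

Take a cell of length $l$ and process its variables one at a time, declaring each of them \emph{low} or \emph{high}. Low variables are moved to the beginning of the cell and high ones to its end, with the unprocessed ones in between. The new factors introduced below are differences of a high and a low variable, so these moves are allowed by (E2).

Let $v$ be the next variable. Its processed twins in the cell form a low set and a high set. Call the larger of them $F$, choosing either in case of a tie, and the other $F'$. Give $v$ the type opposite to that of $F$. For each $u\in F$, exchange active factors for the difference of $u$ and $v$, until either $M_l$ copies have been set aside or $u$ and $v$ are no longer twins. The product of all differences set aside in this step divides $D_3$.

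Suppose that $a$ elements of $F$ are still twins of $v$ afterwards. Then at least $aM_l$ active factors have been used up. We claim that the number of twin pairs among the processed variables has grown by at most $2a$. If $a=|F|$, it has grown by at most $|F|+|F'|\le2a$. Otherwise some $u\in F$ is no longer a twin of $v$. For every $u'\in F'$ which is still a twin of $v$, the pair $\{u,u'\}$ has been lost. So the net growth is at most~$a$.

There were at most $\mu^2$ active factors. Hence, at the end, the number $J$ of ordered pairs of twins in a cell of length $l$, including the diagonal, satisfies
\begin{equation}\label{twins}
J\le l+\frac{4\mu^2}{M_l}\le l+\frac{l^2}{50R^2Q^4}.
\end{equation}
We remain free to permute the low variables of a cell, and also its high variables.

\subsection{The final arrangement}

Here we use an almost additive random labelling, a device familiar from hashing algorithms for the 3SUM problem~\cite{BDP}.

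Choose an integer point $w$ at which all active factors vanish, such that $w_u=w_v$ only for twins. Let $\theta,\theta'$ be independent and uniform in $[0,1)$. Give the variable $v$ the \emph{label}
$$\chi(v)=\lfloor Q(\theta w_v+\theta')\rfloor\bmod Q.$$
Each label is uniformly distributed. If $w_u\ne w_v$, the labels of $u$ and $v$ are independent, because $(\theta,\theta')\mapsto(\theta w_u+\theta',\theta w_v+\theta')$ is a surjective endomorphism of $(\mathbb R/\mathbb Z)^2$.

Let $E$ be the low or the high part of a cell of length $l$. We want each residue to be the label of at least
\begin{equation}\label{count}
 \frac{|E|}Q-\frac l{2Q^2}
\end{equation}
variables of $E$. The number of variables with a given label has mean $|E|/Q$. Its variance is at most $J_E/Q$, where $J_E$ counts the ordered pairs of twins in $E$, including the diagonal. Apply Chebyshev's inequality, and sum over the $Q$ residues and the two parts. By~\eqref{twins}, the requirement fails in a given cell with probability at most
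$$\frac{4Q^4J}{l^2}\le\frac4Q+\frac2{25R^2}.$$
The sum over all cells is at most $20R^2/Q+2/5<1$. So some $\theta,\theta'$ satisfy the requirement in all cells.

Reducing $\theta'$ modulo $1/Q$ shifts all labels by a constant, so we may assume $0\le Q\theta'<1$. Then $w_k=w_i+w_j$ implies
\begin{equation}\label{additive}
\chi(k)-\chi(i)-\chi(j)\equiv0,\pm1\pmod Q.
\end{equation}

The part $E$ occupies an initial or a final segment of its cell. If $|E|\le l/Q$, all its positions are free. Otherwise it has at most $(|E|-l/Q)/Q+1$ non-free positions in each residue class, and this does not exceed~\eqref{count}. We can therefore permute the variables of $E$ so that each non-free position $i$ holds a variable with label $i\bmod Q$.

Do this in all parts of all cells. By~\eqref{additive}, every active factor is now a factor of $D_1$, and the active factors are distinct. The whole denominator therefore divides $D$. Adding all the resulting fractions, we obtain Theorem~\ref{main}.\qed

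\section{Examples and computations}\label{examples}

\subsection{Algebras of small dimension}

The generating function of $A_3$ in~\cite{BS,K} has three factors. We have the identity
$$\frac{(t_2-t_1)(t_3-t_1)(t_3-t_2)}{(t_2-2t_1)(t_3-t_1-t_2)(t_3-2t_1)}
=\frac{t_1(t_3-t_1)}{(t_2-2t_1)(t_3-t_1-t_2)}+\frac{t_3-t_1}{t_3-2t_1}.$$
By (E2), we may replace $t_3$ by $t_2$ in the last term. The symmetrization has order $-2$ at $(1,2,3)$. Hence $\kappa(A_3)=\kappa^+(A_3)=2$.

For $\mu\le5$ there are only finitely many nilpotent algebras~\cite{P2}, so Theorem~\ref{growth}(a) gives $\kappa^+\le\mu-1$. Thus $3$ and $4$ factors per fraction suffice for $A_4$ and $A_5$, whereas the denominators in~\cite{BS,K} have $7$ and $13$.

\subsection{The singularities $\Phi_{m,r}$}

The algebra $\Phi_{m,r}$ has dimension $\mu=m+1$ and $N^3=0$. Its multiplication is a quadratic form of rank $\rho=m-r\ge1$ on $N/N^2\simeq\C^m$ with values in $N^2\simeq\C$. The general formula in~\cite{K} has $\binom{\rho+1}2$ factors.

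\begin{theorem}
We have $\kappa^+(\Phi_{m,r})=\lceil\rho/2\rceil$ and $\kappa(\Phi_{m,r})=\lfloor\rho/2\rfloor+1$.
\end{theorem}

\begin{proof}
Put $x_i=t_\mu/2-t_i$. Symmetrize the generating function $K_{0,\rho,r,1}$ of~\cite[\S8.6]{K} in the first $\rho$ variables and in the next $r$ variables, as (E2) allows. Up to a nonzero constant, we get the generating function
$$G=\frac{\Delta^2}{\prod_{i\le\rho}x_i\prod_{i<j\le\rho}(x_i+x_j)}
\prod_{\rho<i<j\le m}\!\!(x_i-x_j)^2\prod_{i\le\rho<j\le m}\!\!(x_i-x_j)\prod_{i\le m}(t_\mu-t_i),$$
where now $\Delta=\prod_{i<j\le\rho}(x_i-x_j)$.

\smallskip
\emph{Upper bounds.} By Schur's Pfaffian identity~\cite[III.8]{Ma}, the quotient $\Delta/\prod_{i<j\le\rho}(x_i+x_j)$ is a signed sum of products $\prod\frac{x_a-x_b}{x_a+x_b}$, each taken over $\lfloor\rho/2\rfloor$ disjoint pairs $\{a,b\}$. Also $\Delta/\prod x_i=\sum\pm\Delta_i/x_i$, where $\Delta_i$ is the Vandermonde product without $x_i$.

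Multiply the latter sum by one of the former products. For each of its pairs, the two terms $i=a,b$ have a sum antisymmetric in $x_a,x_b$. This sum is therefore a polynomial multiple of $(x_a-x_b)/(x_ax_b)$. Now use
$$\frac{(x_a-x_b)^2}{x_ax_b(x_a+x_b)}=\frac1{x_a}+\frac1{x_b}-\frac4{x_a+x_b}.$$
Each resulting denominator consists of forms $x_a+x_b$ for disjoint pairs, and of at most one $x_i$ with $i$ outside these pairs. It has at most $\lceil\rho/2\rceil$ factors. After a permutation of $t_1,\dots,t_\rho$, it divides $x_\rho\prod_{i\le\rho/2}(x_{2i-1}+x_{2i})$.

\smallskip
\emph{Lower bounds.} Up to a constant, $\sy G$ is the sum of the translates of $G$ indexed by the image of $\mu$ and the image of the set $\{1,\dots,\rho\}$. Put $k=\lceil\rho/2\rceil$. Let $L$ be defined by $x_{2i-1}+x_{2i}=0$ for $i\le\rho/2$, together with $x_\rho=0$ if $\rho$ is odd. At a general point of $L$ the coordinates $t_i$ are distinct. Among the factors of all translates, only these $k$ forms vanish there, and only $G$ itself has all of them. So $\sy G$ has order $-k$ there. This gives $\kappa\ge\kappa^+\ge k$ and settles the case of odd~$\rho$.

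Let $\rho$ be even, and take a general point of $L\cap\{x_1=0\}$. Only the translates fixing $\mu$ can have a pole there. The pair $\{1,2\}$ contributes $-1$, $0$ or $2$ to the order of such a translate, according as the image of $\{1,\dots,\rho\}$ contains two, one or none of its elements. Every other pair $\{2i-1,2i\}$, $i\le k$, contributes $-1$ if it lies in that image, and $0$ otherwise. Hence $G$ is the only translate of order $-k$. Its leading term has a pole along $x_1=0$, and so $\sy G$ has one too.

By (E1), every generating function thus has a factor proportional to some $t_a-2t_b$. It also has $k$ factors vanishing on a permutation of $L$. No form $t_a-2t_b$ vanishes on $L$, so $\kappa\ge k+1$.
\end{proof}

\section{Final remarks and open questions}\label{open}

The simplest conceivable answer to Kazarian's question would be $\kappa=p$. The singularities $\Phi_{m,r}$ with $m-r$ even show that this is false, although it becomes true when $\kappa$ is replaced by $\kappa^+$. We do not know how far apart $\kappa$ and $p$ can be.

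For the Morin singularities we have proved
$$\tfrac14\mu^2-O(\mu^{3/2})\le\kappa(A_\mu)\le C\mu^{3-1/21}\log^2\mu .$$
The exponent on the right has not been optimized. Is $\kappa(A_\mu)=\mu^{2+o(1)}$? For families, the maximum of $\kappa(\eta)/\mu^3$ lies asymptotically between $2/27$ and $1/6$, and we have not determined the constant. Finally, our common denominator uses repeated factors and the differences $t_j-t_i$. We do not know whether Theorem~\ref{main} holds with distinct standard factors only.

\end{document}
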